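\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\hx}{\hat\xi}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\sS}{\mathsf S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

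\title{On the global existence of smooth solutions with large vorticity
of 2-D compressible Euler equations with damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the damped and driven compressible Euler equations
\begin{equation*}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\ve^{-2}\na p(\rho)
=-\frac{\mu}{(1+t)^\la}\,\rho u+\rho f
\end{aligned}
\right.
\end{equation*}
on the torus, where $\ve$ is the Mach number. Let $0\le\la<1$ and $\mu>0$,
or $\la=1$ and $\mu>2$. In two dimensions we prove that smooth solutions
are global for initial vorticities and forces of arbitrary size, provided
that the Mach number and the initial sound waves are small. For velocities
of size $U\ge\mu$ the condition on the Mach number is $\ve U^2\le\eta_0\mu$.
No symmetry or stability is assumed. The vorticity may exceed the damping
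rate by any factor for all time, and its derivatives may grow
exponentially. Thus the global regularity of planar incompressible flow
survives compressibility as soon as there is friction. In three dimensions
we prove that no singularity forms before the vorticity reaches the size
$\ve^{-1/2}(1+t)^{-\la/2}$. For the class of data considered, the range of
$(\la,\mu)$ and the order of the Mach number condition are sharp.
\end{abstract}

\section{Introduction}

The subject of this paper is the periodic Cauchy problem
\begin{equation}\label{euler}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\ve^{-2}\na p(\rho)
=-\frac{\mu}{(1+t)^\la}\,\rho u+\rho f,\\
&\rho(0,x)=\rho_0(x),\quad u(0,x)=u_0(x),
\end{aligned}
\right.
\end{equation}
where $x\in\T^d=(\R/2\pi\mathbb Z)^d$ and $d=2,3$. The pressure is
$p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, the Mach number is $\ve>0$,
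and the damping has parameters $\mu>0$, $\la\ge0$. The force $f(t,x)$ and
the data are smooth, and $\rho_0$ is positive with mean value one. We write
$\om=\curl u$. For $d=\gamma=2$ and $\la=0$, \eqref{euler} is the shallow
water system with linear bottom drag.

Without damping, sound waves steepen, and even small solutions break down;
see Lax \cite{Lax}, Sideris \cite{Sid}, and Klainerman, Wang, Yang, and Yu
\cite{KWYY}.

With constant damping, small solutions are global \cite{STW,WY}. More recent
work admits a large $L^2$ norm when the derivatives are small \cite{CHTZZ},
large isothermal data when the friction is strong \cite{Peng}, and small
time-periodic forces \cite{TT}.

With decaying damping, Hou, Witt, and Yin \cite{HWY} proved that small
compactly supported irrotational disturbances in $\R^3$ are global if
$\la\le1$ and can blow up if $\la>1$. Hou and Yin \cite{HY} treated two
dimensions, as well as small vorticity for $\la<1$. A small data theory for
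general systems is given in \cite{CSZ}. In one dimension, where there is no
dispersion, small solutions are global precisely in the range
\begin{equation}\label{range}
0\le\la<1,\ \mu>0\qquad\text{or}\qquad \la=1,\ \mu>2,
\end{equation}
see Pan \cite{Pan1,Pan2} and Sugiyama \cite{Sug}.

In the multi-dimensional existence results just quoted, the velocity
gradient is either dominated by the damping rate or integrable in time. This
is what closes the Sobolev estimates. Planar incompressible flow needs no
such condition. It is globally regular for all smooth data and forces,
because the vorticity obeys a maximum principle \cite{Wol,Yud}; see
\cite{BCT,CIZ} for the damped and driven equations. The theory of the
incompressible limit transfers this regularity to the compressible Euler
equations on long but finite time intervals \cite{DH,HS,KM}. For all time
the transfer has been made in the presence of viscosity, which smooths the
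vorticity \cite{HL}.

This leaves a basic question about \eqref{euler}. To prevent blowup, must
the damping dominate the whole velocity gradient, or only its acoustic part?
We show that in two dimensions the acoustic part is enough.

We measure the data and the force by a number $U$ such that
\begin{gather}
\|u_0\|_{H^3}\le U,\qquad \|\dv u_0\|_{H^2}\le\ve U^2,\qquad
\|\rho_0-1\|_{H^3}\le\ve^2U^2,\label{data}\\
\|f(t)\|_{C^3}\le\frac{\mu U}{(1+t)^{3\la/2}},\qquad
\|\p_t^jf(t)\|_{C^{3-j}}\le\frac{\mu U^{1+j}}{(1+t)^{2\la}}
\quad(j=1,2,3,\ t\ge0).\label{force}
\end{gather}
Our main result is the following.

\begin{theorem}[Global existence for large vorticity, $d=2$]\label{thm1}
Let $d=2$ and assume \eqref{range}. There are constants $\eta_0,C>0$,
depending only on $\gamma,\la,\mu$, and only on $\gamma$ if $\la=0$, with
the following property. If \eqref{data}--\eqref{force} hold and
\begin{equation}\label{mach}
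U\ge\mu,\qquad \ve U^2\le\eta_0\mu,
\end{equation}
then \eqref{euler} has a unique solution
$(\rho,u)\in C^\infty([0,\infty)\times\T^2)$. It satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\tfrac12\le\rho\le2,\qquad
\|u\|_{L^\infty}+\|\om\|_{L^\infty}\le CU(1+t)^{-\la/2},\\
\ve^{-2}\|\rho-1\|_{W^{2,6}}+\ve^{-1}\|\dv u\|_{W^{1,6}}
+\|\p_tu+u\cdot\na u\|_{W^{1,6}}\le CU^2(1+t)^{-\la}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}
There is no upper bound on $U$. For instance, let $\la=0$ and $\rho_0=1$.
Take any $\mu>0$, any smooth divergence-free $u_0$, and any smooth steady or
time-periodic force. Then the solution is global for all sufficiently small
$\ve$. To our knowledge, global regularity for such general data and forces
was not known for the compressible Euler equations with friction. In units
where the sound speed is one and the damping rate $a$ is small, the
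admissible vorticity is raised from order $a$ to order $\sqrt a$.
\end{remark}

\begin{remark}
Theorem~\ref{thm1} does not rest on uniform bounds for high Sobolev norms.
In Theorem~\ref{thm4} we exhibit solutions covered by it whose vorticity
stays of order $U$ for all time and grows exponentially in $C^3$ along a
sequence of times.
\end{remark}

\begin{remark}
The bounds \eqref{bounds} give an incompressible limit which is uniform in
time. Let $\la=0$, and fix $\mu$, $U$, and $f=f(x)$. If $\ve_n\to0$ and
$t_n\to\infty$ at any rates, then, by the Arzel\`a--Ascoli theorem, a
subsequence of $u^{\ve_n}(t_n+\cdot)$ converges locally uniformly on
$\R\times\T^2$. The limit $u$ is divergence-free and has bounded vorticity,
and $\p_tu+\dv(u\otimes u)+\mu u-f$ is a gradient. So it is a complete
bounded Yudovich solution of the damped and driven incompressible equations.
\end{remark}

Two-dimensionality is used only to bound $\om$. Theorem~\ref{thm1} is a
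consequence of the next result.

\begin{theorem}[Continuation under a vorticity bound, $d=2,3$]\label{thm2}
Let $d=2$ or $3$ and assume \eqref{range}. There are $\eta_0,C>0$, with the
same dependence as above, such that the following holds under
\eqref{data}--\eqref{mach}. If a smooth solution of \eqref{euler} on $[0,T)$
satisfies
\begin{equation}\label{vort}
\|\om(t)\|_{L^\infty}\le U(1+t)^{-\la/2},\qquad 0\le t<T,
\end{equation}
then it satisfies \eqref{bounds} on $[0,T)$. If $T<\infty$, it extends
smoothly beyond $T$.
\end{theorem}

\begin{remark}
One may take $U=(\eta_0\mu/\ve)^{1/2}$. Hence in three dimensions no shock
or other singularity forms, however late, before the vorticity has reached
this large threshold. An unconditional result is not to be expected there,
since smooth incompressible flows on $\T^3$ can blow up \cite{ABC}.
\end{remark}

We turn to the necessity of \eqref{range} and \eqref{mach}. Put
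\[
\beta(t)=\exp\int_0^t\frac{\mu\,dt'}{(1+t')^\la}.
\]

\begin{theorem}[Blowup for plane waves]\label{thm3}
Let $\la\ge0$, $\mu>0$, $f=0$, $\rho_0=1$, and $u_0=\alpha\sin x_1\,e_1$,
where
\begin{equation}\label{blow}
\frac{\gamma+1}4\,\alpha\int_0^\infty\beta(t)^{-1/2}\,dt>1 .
\end{equation}
Then the smooth solution of \eqref{euler} has finite lifespan for all
sufficiently small $\ve$.
\end{theorem}

\begin{remark}
For small $\ve$ these data satisfy \eqref{data} with $U\ge\mu$ and
$\ve U^2=C\alpha$. The integral in \eqref{blow} diverges exactly when
\eqref{range} fails. So outside \eqref{range} no $\eta_0>0$ works in
Theorem~\ref{thm1}, and inside \eqref{range} the bound on $\ve U^2$ is
optimal up to a constant. We make no claim of optimality for exactly
divergence-free data. Theorem~\ref{thm3} is a periodic version of known
one-dimensional results \cite{Lax,Pan2,Sug}, and is included only to show
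sharpness.
\end{remark}

\bigskip

We describe the proof of Theorem~\ref{thm2}. In acoustic units, let $a$ be
the damping rate and $\de$ the size of the vorticity, so that
$\de^2\ll a\le\de$. The usual energy estimate has growth rate
$\|\na u\|_{L^\infty}$. This can be far larger than $a$, and it is not even
controlled by $\de$, since bounded vorticity only gives
$\na u\in\mathrm{BMO}$. We construct an energy for the sound waves whose
growth rate is $O(\de^2)$ and which involves no derivative of $\om$.

First, we differentiate the equations only along particle paths. That such
derivatives can be regular when the vorticity is merely bounded is known for
incompressible flow \cite{Gam}. Second, we cancel the terms linear in
$\na u$ exactly by a cubic correction of the energy, in the spirit of the
modified energy method \cite{HITW}. The remaining terms look like $u\na u$.
They are formally of size $\de^2$ but are unbounded, and further cubic-type
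corrections reproduce the difficulty at higher order. The third and main
step removes them all at once. Along a sound ray, the frequency measured in
the rest frame of the fluid changes by Lorentz boosts with generator $du$.
The curvature of this connection is quadratic in $\na u$ and so lies in
every $L^p$, $p<\infty$. As in the Coulomb gauge constructions of Uhlenbeck
\cite{Uhl} and Rivi\`ere \cite{Riv}, there is then a vector field whose
covariant derivative is bounded. We weight the energy by a power of the
frequency measured along this vector field (Lemma~\ref{lemgauge}).

\bigskip
The following notation is used throughout.
\begin{itemize}
\item Repeated indices are summed. The measure on $\T^d$ is normalized,
$\ip\phi\chi=\int\phi\bar\chi$, and $\|\cdot\|_p$ is the $L^p$ norm. The
$L^2$ norm and the operator norm on $L^2$ are denoted by $\|\cdot\|$.
\item $\|h\|_*=\|h\|_1+\|h\|_{\mathrm{BMO}}$.
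\item $O_p(r)$ is a function with $L^p$ norm at most $Cr$, and $O(r)$ is a
number or an operator on $L^2$ of norm at most $Cr$.
\item A function $m(\xi)$ which is homogeneous and smooth for $\xi\ne0$ is
identified with the Fourier multiplier it defines, with $m(0)=0$. We put
$\hx=\xi/|\xi|$, $\La=|\xi|$, and $R_j=i\hx_j=\p_j\La^{-1}$.
\end{itemize}

\section{Global existence for large vorticity in case \boldmath
$0\le\la<1$ or $\la=1$, $\mu>2$}

In this section constants $C$ depend only on the parameters named in
Theorem~\ref{thm1}. In particular, they do not depend on $t$, $\ve$, $U$, or
the number $K$ introduced below.

We use freely the following classical facts; see \cite{Stein}. Multipliers
of degree zero are bounded on $L^p$, $1<p<\infty$, and from $L^\infty$ to
$\mathrm{BMO}$. Moreover, for $p<\infty$,
\[
\|h\|_p\le C_p\|h\|_*,\qquad \|gh\|_*\le C\|g\|_{C^{7/8}}\|h\|_*,\qquad
\|g\|_{C^{7/8}}\le C(\|g\|_1+\|\na g\|_*).
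\]
The first two estimates of the next lemma are periodic forms of commutator
estimates from \cite{CRW,CG}.

\begin{lemma}\label{lemcomm}
Let $m$ and $n$ be multipliers of degree $0$ and $1$, respectively, and let
$g$ be smooth. Then
\begin{gather}
\|[g,m]\|\le C\|g\|_*,\label{c0}\\
\|[n,g]+i(\p_jg)\,(\p_{\xi_j}n)\|\le C\|\na g\|_*,\label{c1}\\
\|[g,m]\|_{L^2\to L^4}+\|[g,m]\|_{L^{4/3}\to L^2}\le C\|g\|_{C^{7/8}}.
\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
The kernel of $[g,m]$ is bounded by $C\|g\|_{C^{7/8}}|x-y|^{7/8-d}$, and
$|x|^{7/8-d}\in L^{4/3}(\T^d)$. Young's inequality gives \eqref{c2}.

For \eqref{c1} we may assume $\int g=0$. Apply the operator to $\phi$, and
take Littlewood--Paley decompositions $g=\sum g_k$, $\phi=\sum\phi_k$. The
contribution of the pair $(g_{\le k-4},\phi_k)$ has spectrum in
$|\xi|\sim2^k$. By Taylor's formula in the kernel, its norm is at most
\[
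C2^{-k}\|\na^2g_{\le k-4}\|_\infty\|\phi_k\|\le C\|\na g\|_*\|\phi_k\|,
\]
so these contributions sum by orthogonality. For the other pairs write
$n=m_j\p_j$ with $m_j$ of degree zero. It then suffices to bound
$\sum_k(\na g_k)\phi_{\le k+3}$ and $\sum_kg_k\na\phi_{\le k+3}$ in $L^2$.
The Carleson measure estimate \cite[Ch.~IV]{Stein} gives, for fixed $l$,
\[
\sum_k\big\|(|\na g_k|+2^k|g_k|)\,\phi_{\le k+l}\big\|^2
\le C\|\na g\|_*^2\|\phi\|^2 .
\]
By duality, this bounds the terms containing $\phi_j$ with $|j-k|\le3$ in
both sums. By orthogonality, it also bounds $\sum(\na g_k)\phi_{\le k-4}$.
Finally, $\sum g_k\na\phi_{\le k-4}$ is bounded by orthogonality and
$2^k\|g_k\|_\infty\le C\|\na g\|_*$. The proof of \eqref{c0} is the same,
with one derivative less.
\end{proof}

We pass to acoustic units, replacing $(\rho,u,f)(t)$ by
$(\rho,\ve u,\ve^2f)(\ve t)$. Let
\[
D=\p_t+V,\qquad V=u\cdot\na,\qquad
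c=\rho^{(\gamma-1)/2}=1+\tfrac{\gamma-1}2\,\si .
\]
Then \eqref{euler} becomes the symmetric system
\begin{equation}\label{sys}
D\si+c\dv u=0,\qquad Du+c\na\si=F:=f-au,
\end{equation}
with $a(t)=\ve\mu(1+\ve t)^{-\la}$. Set
\[
\de(t)=\ve U(1+\ve t)^{-\la/2},\qquad \eta=\ve U^2/\mu\le\eta_0\le1 .
\]
By \eqref{mach} and \eqref{force} we have $\de^2=\eta a$ and
$a\le\de\le\eta$, and
\begin{equation}\label{af}
\|f\|_{C^3}\le a\de,\qquad \|\p_t^jf\|_{C^{3-j}}\le a\de^2,\qquad
|a^{(j)}|\le Ca^2\qquad(j=1,2,3).
\end{equation}
In the new time variable, $\beta(t)=\exp\int_0^ta$. By \eqref{range} there
is $\theta\in[0,\frac12)$ with
$a(t')\le Ca(t)(\beta(t)/\beta(t'))^\theta$ for $t'\le t$. Indeed, one can
take $\theta=0$, $1/4$, $1/\mu$ for $\la=0$, $0<\la<1$, $\la=1$,
respectively. Since $2\theta<1$, it follows that
\begin{equation}\label{duh}
\frac{\de(0)^k}{\beta(t)}+\int_0^t\frac{\beta(t')}{\beta(t)}\,
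a(t')\de(t')^k\,dt'\le C\de(t)^k,\qquad 1\le k\le4 .
\end{equation}

Write $\si_j=D^j\si$, $v_j=D^ju$, $A=(\p_iu_j)$, and $A_k=\na v_k$. We
measure the sound by
\[
\N(t)=\|\si\|_{W^{2,6}}+\|(\si_1,v_1)\|_{W^{1,6}}
+\|(\si_2,v_2)\|_{H^1}+\|(\si_3,v_3)\|.
\]
On an interval $[0,T']$ we assume
\begin{equation}\label{boot}
\|\om\|_\infty\le\de,\qquad \N\le\ka:=K\de^2,
\end{equation}
where $K\ge1$ will be fixed at the end and $K^2\eta\le1$. Then
\begin{equation}\label{scales}
\de^2\le\ka\le a\le\de\le\eta,\qquad \ka^2\le a\de^2 .
\end{equation}
As $d\le3$, the functions $\si,\na\si,\si_1,v_1$, and $\dv u=-\si_1/c$ are
$O_\infty(\ka)$, and $\si_2,v_2$ are $O_6(\ka)$. For small $\eta_0$ we get
$\frac12\le c,\rho\le2$. The identity
$(\frac d{dt}+a)\int\rho u=\int\rho f$ and \eqref{duh} give
$|\int\rho u|\le C\de$. Hence the div-curl and Poincar\'e inequalities yield
\begin{equation}\label{ubound}
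\|u\|_\infty+\|A\|_*\le C\de .
\end{equation}

By a symbol we mean a polynomial $w(t,x,\hx)$ in $\hx$ of bounded degree.
Expand it as $\sum w_\nu(t,x)m_\nu(\hx)$ in a fixed basis of such
polynomials on the unit sphere, and put $\Op(w)=\sum w_\nu m_\nu$. A norm of
$w$ means the sum of the corresponding norms of the $w_\nu$. Define
\begin{gather*}
S=A_{ij}\hx_i\hx_j,\qquad \sS=\Op(S)=-A_{ij}R_iR_j,\qquad
Z=-A_{ij}\xi_j\p_{\xi_i},\\
H=D+c\,\hx\cdot\na+Z,\qquad L=D+ic\La,\qquad b=u/c .
\end{gather*}
Thus $H$ is the derivative along sound rays, and $Z\hx=S\hx-A\hx$. By
\eqref{boot} and \eqref{ubound},
\begin{equation}\label{bbound}
\|b\|_\infty+\|\na b\|_*\le C\de,\qquad c\na b=A+O_\infty(\de\ka),\qquad
\|Db\|_{W^{1,4}}\le C\ka .
\end{equation}

\begin{lemma}\label{lemcalc}
Assume \eqref{boot}. For multipliers $m,m'$ of degree zero and symbols
$w,k$,
\begin{gather}
[c,\La]=O(\ka),\qquad [c,m]\La=O(\ka),\qquad [V,m]=\Op(Zm)+O(\de),
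\label{r0}\\
\Op(k)^*=\Op(\bar k)+O(\|k\|_*),\label{r1}\\
\Op(w)\Op(k),\ \ \Op(k)\Op(w)=\Op(wk)+O(\|w\|_{C^{7/8}}\|k\|_*),
\label{r2}\\
[D,\Op(w)]=\Op(Dw+Zw)+O(\de\|w\|_\infty),\label{r3}\\
[L,\Op(w)]=\Op(Hw)+O(\|w\|_\infty+\|\na w\|_*).\label{r4}
\end{gather}
Every operator $N$ of the form $[b_j,m]$ or $[b_j,m]m'$ satisfies
\begin{equation}\label{r5}
\|N\|_{L^2\to L^4}+\|N\|_{L^{4/3}\to L^2}\le C\de,\qquad [D,N]=O(\ka).
\end{equation}
Finally, for $N_0=[b_j,R_j]$,
\begin{equation}\label{r6}
c\La N_0=\sS+O(\de),\qquad N_0c\La=\sS+O(\de).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims in \eqref{r0} follow from \eqref{c1}, since
$\na c=O_\infty(\ka)$ and $[c,m]\La=[c,m\La]-m[c,\La]$. For the third, apply
\eqref{c1} to $[V,m]=-[m\p_j,u_j]+m(\dv u)$. Next, \eqref{r1} and the first
product in \eqref{r2} follow from \eqref{c0}. The second product follows
from \eqref{c2} and $\|k\|_4\le C\|k\|_*$. Formula \eqref{r3} follows from
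\eqref{r0}. For \eqref{r4}, use in addition \eqref{c1} and
\[
[c\La,w_\nu m_\nu]=c[\La,w_\nu]m_\nu+w_\nu[c,m_\nu]\La .
\]

The first part of \eqref{r5} is \eqref{c2}. For the second we write
\[
[D,[b_j,m]]=[Db_j,m]+[b_j,[V,m]].
\]
The first term is $O(\ka)$ by \eqref{bbound}. The second is $O(\de^2)$ by
\eqref{r0} and \eqref{c2}, because the coefficients of $Zm$ are $O_4(\de)$.
Also $[b_j,m][V,m']=O(\de^2)$, since $[V,m']$ maps $L^2$ to $L^{4/3}$ with
norm at most $C\de$. This proves \eqref{r5}.

By \eqref{c1}, \eqref{c0}, and \eqref{bbound},
\[
N_0\La=-\dv b+R_j[\La,b_j]=-(\p_kb_j)R_jR_k+O(\de)=c^{-1}\sS+O(\de).
\]
Since $N_0$ is self-adjoint, \eqref{r1} gives the first formula in
\eqref{r6}. The second follows from
$N_0c\La=(c\La N_0)^*+N_0[c,\La]$.
\end{proof}

We now reduce the control of $\N$ to a linear system for two scalar
functions.

\begin{lemma}\label{lemred}
Assume \eqref{boot}, and let $s=\si_3$ and $q=-R\cdot v_3$. Then
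\begin{equation}\label{recover}
\N\le C(\|s\|+\|q\|+\de^2),\qquad \Big|\int s\Big|\le C\de\ka,
\end{equation}
and
\begin{align}
Ds-c\La q&=-4\sS s+O_2(a\de^2),\label{seq}\\
Dq+c\La s+aq&=3R_iA_{ij}R_jq-[V,R_i]R_iq+O_2(a\de^2).\label{qeq}
\end{align}
\end{lemma}

\begin{proof}
For a function $h$, with $h_j=D^jh$, one has
\begin{equation}\label{commute}
\begin{aligned}
D\na h&=\na h_1-A\na h,\\
D^2\na h&=\na h_2-2A\na h_1-(A_1-2A^2)\na h,\\
D^3\na h&=\na h_3-3A\na h_2-3(A_1-2A^2)\na h_1
-(A_2-3AA_1-3A_1A+6A^3)\na h .
\end{aligned}
\end{equation}
Here $A=O_p(\de)$ for all $p<\infty$, $A_1=O_6(\ka)$, and $A_2=O_2(\ka)$.
Let $(p_0,p_1,p_2)=(\infty,6,2)$. Then $D^{j+1}c$, $D^j\na\si$, and
$D^j\dv u$ are $O_{p_j}(\ka)$ for $j=0,1,2$. So, when $D^k$ is applied to
\eqref{sys} with $k=1,2,3$, the terms in which a derivative falls on $c$ are
$O_{p_{k-1}}(\ka^2)$. By \eqref{af} and \eqref{scales},
\[
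\|F\|_{W^{1,6}}\le Ca\de,\qquad DF,\ D^2F=O_6(a\ka),\qquad
D^3F=-av_3+O_2(a\de^2).
\]
Since $c\na\si$ is a gradient, $\curl v_1=\curl f-a\om$. By
\eqref{commute}, $D\om=O_6(\de^2)$, and therefore $D\curl v_1=O_6(a\de^2)$.
Using \eqref{commute} with $h=\si$, $u$, $v_1$, we obtain
\begin{align}
&\si_2+c\dv v_1,\quad v_2+c\na\si_1,\quad \curl v_1
\qquad\text{are }O_6(\de^2),\label{l1}\\
&\si_3+c\dv v_2,\quad v_3+c\na\si_2,\quad \curl v_2
\qquad\text{are }O_4(\de\ka),\label{l2}
\end{align}
as well as
\begin{equation}\label{l3}
\begin{aligned}
D\si_3+c\dv v_3&=4c\tr(AA_2)+O_2(\ka^2),\\
Dv_3+c\na\si_3+av_3&=3cA\na\si_2+O_2(\ka^2+a\de^2).
\end{aligned}
\end{equation}

The field $y=v_3-Rq$ is the divergence-free part of $v_3$, including its
mean. By \eqref{l2}, $v_3=-\na(c\si_2)+O_4(\de\ka)$ and
$s=-\dv(cv_2)+O_4(\de\ka)$. Thus
\[
y=O_4(\de\ka),\qquad \Big|\int s\Big|\le C\de\ka .
\]
Likewise, \eqref{l1} and \eqref{sys} show that the means of
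$\si_2,v_2,v_1$ are $O(\de^2)$. The functions $\si$ and $\si_1$ vanish
somewhere, because $\int\rho=1$ and $\int\dv u=0$. Now \eqref{l2} and the
div-curl estimate bound $\|(\si_2,v_2)\|_{H^1}$ by
$C(\|s\|+\|q\|+\de^2)$. Then \eqref{l1} gives the same bound for
$\|(\si_1,v_1)\|_{W^{1,6}}$, and $\na\si=(F-v_1)/c$ gives it for
$\|\si\|_{W^{2,6}}$. This proves \eqref{recover}.

By \eqref{l2} and \eqref{c2},
\[
c(A_2)_{ij}=cR_iR_j(s/c)+O_4(\de\ka)=R_iR_js+O_4(\de\ka),\qquad
c\na\si_2=-Rq+O_4(\de\ka).
\]
Multiplication by $A$ turns these errors into $O_2(\de^2\ka)$. As
$\dv v_3=-\La q$, the first line of \eqref{l3} gives \eqref{seq}. Finally,
insert the second line into
\[
Dq=-R\cdot Dv_3-[V,R_i](R_iq+y_i).
\]
By \eqref{r0}, $R\cdot(c\na s)=-c\La s+O_2(\ka^2)$ and
$[V,R_i]y_i=O_2(\de^2\ka)$. This gives \eqref{qeq}.
\end{proof}

Along a ray, $|\xi|$ changes at the unbounded relative rate $-S$. The next
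lemma provides a factor $\tau$ close to one such that $\tau|\xi|$ changes at
the bounded relative rate $O(\ka)$.

\begin{lemma}[An almost conserved frequency]\label{lemgauge}
Assume \eqref{boot} with $\eta_0$ small. There is a smooth real function
$Y=(Y_0,Y_1,\dots,Y_d)$ with $\|Y\|_\infty+\|\na Y\|_*\le C\de^2$ such that
the symbol $\tau=1+Y_0+(b_j+Y_j)\hx_j$ satisfies
\begin{equation}\label{tau}
\|H\tau-S\tau\|_\infty\le C\ka .
\end{equation}
\end{lemma}

\begin{proof}
Define $\K_jh=\Delta^{-1}\dv(h\na b_j)$, with mean zero. By \eqref{bbound},
$\K_j$ has norm at most $C\de$ on $W^{1,8}$. Hence the linear system
\begin{equation}\label{Ysys}
Y_0=\K_j(b_j+Y_j),\qquad Y_j=\K_jY_0\quad(1\le j\le d)
\end{equation}
has a unique solution, and $\|Y\|_{W^{1,8}}\le C\de^2$. Since $b$ is smooth,
$\K_j$ depends smoothly on $t$ and gains a derivative. So $Y$ is smooth.

We have $\na\K_jh=h\na b_j-r$, where $\dv r=0$,
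$\curl r=\na h\times\na b_j$, and $\int r=\int h\na b_j$. Consequently,
\[
\|r\|_\infty\le C\|r\|_{W^{1,4}}\le C\de\|h\|_{W^{1,8}} .
\]
With $X_0=1+Y_0$ and $X_j=b_j+Y_j$, this and \eqref{Ysys} yield
\begin{equation}\label{dX}
\na X_0=X_j\na b_j+O_\infty(\de^2),\qquad
\na X_j=X_0\na b_j+O_\infty(\de^2).
\end{equation}
In particular, $\|\na Y\|_*\le C\de^2$.

Next we estimate $DY$. By \eqref{commute},
\[
\na D\K_jh=(Dh)\na b_j+h(\na Db_j-A\na b_j)+A\na\K_jh-Dr,
\]
and $\dv r=0$ implies $\dv Dr=\dv(r\cdot\na u-r\dv u)$. We take the
divergence and use elliptic regularity in $L^4$. Together with
$\int D\K_jh=\int u\cdot\na\K_jh$ and \eqref{bbound}, this gives
\[
\|D\K_jh\|_\infty\le C\|D\K_jh\|_{W^{1,4}}
\le C\de\|Dh\|_\infty+C\ka\|h\|_{W^{1,8}} .
\]
Applied to \eqref{Ysys}, it shows $\|DY\|_\infty\le C\de(\|DY\|_\infty+\ka)$.
Thus $DX_0$ and $DX_j$ are $O_\infty(\ka)$.

Now \eqref{dX}, \eqref{bbound}, and $Z\hx=S\hx-A\hx$ give
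\begin{align*}
H\tau&=\hx_iA_{ij}X_j+SX_0+SX_j\hx_j-X_iA_{ij}\hx_j+O_\infty(\ka)\\
&=S\tau+(A_{ij}-A_{ji})\hx_iX_j+O_\infty(\ka).
\end{align*}
Only the antisymmetric part of $A$ remains. By \eqref{boot}, its
contribution is at most $C\|\om\|_\infty\de\le C\ka$.
\end{proof}

We come to the main estimate.

\begin{lemma}[Modified energy estimate]\label{lemenergy}
Assume \eqref{boot} with $\eta_0$ small. There is a smooth function $E(t)$
such that
\begin{equation}\label{energy}
E=\|s\|^2+\|q\|^2+O(\de\ka^2),\qquad E'+aE=O(a\de^2\ka).
\end{equation}
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to $O(a\de^2\ka)$. By \eqref{scales}, the
quantities $\ka^3$, $\de^2\ka^2$, and $a\de\ka^2$ are all $\simeq0$. We
construct $E=E_0+E_1+E_2+E_3$, where $E_0=\|s\|^2+\|q\|^2$ and the other
three terms are $O(\de\ka^2)$.

\paragraph*{Part A} \textit{The basic energy.}
For real $h$, $\ip h{Vh}=-\frac12\int h^2\dv u$. Since $q$ has mean zero,
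\[
\ip q{[V,R_i]R_iq}=-\ip q{Vq}+\ip{R_iq}{VR_iq}\simeq0 .
\]
Also $\ip s{[c,\La]q}\simeq0$. So \eqref{seq}--\eqref{qeq} give
\begin{equation}\label{E0}
E_0'\simeq-2a\|q\|^2-8\ip s{\sS s}-6\int A_{ij}(R_iq)(R_jq).
\end{equation}
We shall also need a cruder form of the equations. By \eqref{c0},
\eqref{r0}, and $\hx\cdot Z\hx=0$,
\begin{equation}\label{crude}
Ds=c\La q-4\sS s+O_2(\de\ka),\qquad Dq=-c\La s-3\sS q+O_2(\de\ka).
\end{equation}

\paragraph*{Part B} \textit{Cancellation of the terms linear in $A$.}
Define
\[
E_1=6\ip s{b_jR_jq}-8\ip{b_jR_iR_js}{R_iq}=\ip s{Mq},
\]
where
\begin{equation}\label{M}
M=2\Op(iw_1)+8[b_j,R_iR_j]R_i,\qquad w_1=7\,b\cdot\hx .
\end{equation}
As $M=O(\de)$, \eqref{crude} gives $E_1'\simeq I_1+I_2$, with
\[
I_1=\ip{c\La q}{Mq}-\ip s{Mc\La s},\qquad
I_2=\big\langle s,([D,M]-4\sS^*M-3M\sS)q\big\rangle .
\]
In $I_1$ we move $c$ through the Riesz transforms by \eqref{r0}, and use
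$cb=u$. This gives
\[
I_1\simeq6\ip{\La q}{u\cdot Rq}-6\ip s{Vs}-8\ip{VR_iq}{R_iq}
+8\ip{u_jR_iR_js}{\p_is}.
\]
The two middle terms are $\simeq0$. Since $Rq$ is a gradient with divergence
$-\La q$, integration by parts yields
\begin{align*}
\ip{\La q}{u\cdot Rq}&=\int A_{ij}(R_iq)(R_jq)-\frac12\int|Rq|^2\dv u,\\
\ip{u_jR_iR_js}{\p_is}&=\ip s{\sS s}+\ip s{Vs}.
\end{align*}
Hence $I_1$ cancels the last two terms of \eqref{E0}.

By \eqref{r5}, the commutator in \eqref{M} contributes $O(\ka^3)$ to $I_2$.
We have $Dw_1=O_\infty(\ka)$, so \eqref{r1}--\eqref{r3} show that
\[
I_2\simeq2\ip s{\Op(ik_1)q},\qquad k_1=Zw_1-7Sw_1,\qquad
\|k_1\|_*\le C\de^2 .
\]
The symbol $k_1$ is real and odd in $\hx$. Thus $\Op(ik_1)$ is a real
operator, and it is skew-adjoint up to $O(\de^2)$. Setting $\psi=s+iq$, we
conclude that
\begin{equation}\label{E01}
E_0'+E_1'\simeq-2a\|q\|^2+\re\ip{\Op(k_1)\psi}\psi .
\end{equation}

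\paragraph*{Part C} \textit{Cancellation of the remaining unbounded term.}
By \eqref{crude},
\[
L\psi=-\tfrac72\sS\psi-\tfrac12\sS\bar\psi+O_2(\de\ka).
\]
In particular, $L\psi=O_{4/3}(\de\ka)$. From \eqref{r5}--\eqref{r6} we get
\[
L(N_0\bar\psi)=[D,N_0]\bar\psi+N_0\overline{L\psi}
+i(N_0c\La+c\La N_0)\bar\psi=2i\sS\bar\psi+O_2(\de\ka).
\]
Therefore $\chi=\psi-\frac i4N_0\bar\psi$ satisfies
\begin{equation}\label{chi}
\chi-\psi=O_4(\de\ka),\qquad L\chi=-\tfrac72\sS\chi+O_2(\de\ka).
\end{equation}
With $\tau$ from Lemma~\ref{lemgauge}, define
\[
w_2=\tau^7-1-w_1,\qquad E_2=\re\ip{\Op(w_2)\chi}\chi .
\]
Each monomial of $w_2$ contains a component of $Y$ or two components of $b$.
Hence $\|w_2\|_{C^{7/8}}+\|\na w_2\|_*\le C\de^2$. The operator $V+ic\La$
is skew-adjoint up to $O(\ka)$. So \eqref{chi}, \eqref{r1}, \eqref{r2}, and
\eqref{r4} give
\begin{equation}\label{E2}
\begin{aligned}
E_2'&\simeq\re\big\langle\big([L,\Op(w_2)]-\tfrac72\Op(w_2)\sS
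-\tfrac72\sS^*\Op(w_2)\big)\chi,\chi\big\rangle\\
&\simeq\re\ip{\Op(k_2)\chi}\chi,\qquad k_2=Hw_2-7Sw_2 .
\end{aligned}
\end{equation}
By the definitions of $k_1$ and $k_2$,
\[
k_1+k_2=7\tau^6(H\tau-S\tau)-Dw_1-(c\,\hx\cdot\na w_1-7S).
\]
In view of \eqref{tau} and \eqref{bbound}, this sum is bounded:
$\|k_1+k_2\|_\infty\le C\ka$. In particular, $\|k_2\|_4\le C\ka$. By
\eqref{chi} and H\"older's inequality, we may then replace $\chi$ by $\psi$
in the last term of \eqref{E2}, with an error $O(\de\ka^3)$. Adding
\eqref{E01}, we arrive at
\begin{equation}\label{E012}
E_0'+E_1'+E_2'\simeq-2a\|q\|^2 .
\end{equation}

\paragraph*{Part D} \textit{Damping of $s$.}
We add the usual cross term \cite{SK}, $E_3=a\ip s{\La^{-1}q}$. By
\eqref{crude}, \eqref{ubound}, and $L^{4/3}\subset H^{-1}$,
\[
\|\p_ts-\La q\|_{H^{-1}}+\|\p_tq+\La s\|_{H^{-1}}\le C\de\ka .
\]
Using $|a'|\le Ca^2$ and the bound for $\int s$ in \eqref{recover}, we find
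$E_3'\simeq a(\|q\|^2-\|s\|^2)$. Together with \eqref{E012}, this gives
$E'\simeq-aE_0\simeq-aE$.
\end{proof}

Both existence theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm2}]
At $t=0$, \eqref{data} gives $\|u\|_{H^3}\le\de$ and
$\|\si\|_{H^3}+\|\dv u\|_{H^2}\le C\de^2$. By \eqref{sys}, \eqref{commute},
and \eqref{af}, we get successively $\|(\si_j,v_j)\|_{H^{3-j}}\le C\de^2$
for $j=1,2,3$. Hence $\N(0)\le C_1\de(0)^2$.

Assumption \eqref{vort} is the first half of \eqref{boot}. Suppose that the
second half holds on $[0,T']$, where $T'<T$. Then \eqref{energy} and
\eqref{scales} give
\[
E(0)\le CK\de(0)^4,\qquad (\beta E)'\le CK\beta a\de^4 .
\]
By \eqref{duh}, $E\le CK\de^4$. So $\|s\|^2+\|q\|^2\le CK\de^4$, and
\eqref{recover} yields
\[
\N\le C_2\sqrt K\,\de^2\qquad\text{on }[0,T'].
\]
Fix $K\ge\max\{1,2C_1,4C_2^2\}$, and then take $\eta_0\le K^{-2}$ small. The
bound improves to $\N\le\frac12K\de^2$. By continuity, \eqref{boot} holds on
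$[0,T)$. Together with \eqref{ubound}, it gives \eqref{bounds} in the
original units.

It remains to continue the solution when $T<\infty$. Let
$h=e+\|(\si,u)\|_{H^3}$. The standard energy estimate for \eqref{sys} and
the logarithmic inequality of \cite{BKM} read
\begin{gather*}
h'\le C(\|\na u\|_\infty+\|\na\si\|_\infty)\,h+C\|f\|_{H^3},\\
\|\na u\|_\infty\le C\big(1+(\|\om\|_\infty+\|\dv u\|_\infty)\log h\big).
\end{gather*}
Thus $h'\le Ch\log h$, and $h$ is bounded on $[0,T)$. Since also
$\frac12\le\rho\le2$, the continuation principle for symmetric hyperbolic
systems \cite[Ch.~2]{Maj} extends the smooth solution beyond $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Local existence and uniqueness are classical \cite{Maj}. For $d=2$,
\begin{equation}\label{pv}
(D+a)\frac\om\rho=\frac{\curl f}\rho .
\end{equation}
As long as $\frac12\le\rho\le2$, integration along particle paths and
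\eqref{duh} give
\[
\|\om(t)\|_\infty\le\frac{4\|\om(0)\|_\infty}{\beta(t)}
+4\int_0^t\frac{\beta(t')}{\beta(t)}\|\curl f(t')\|_\infty\,dt'
\le C_3\de(t),
\]
where we may assume $C_3\ge1$. Conditions \eqref{data}--\eqref{force} remain
true when $U$ is replaced by $2C_3U$. After dividing $\eta_0$ by $4C_3^2$,
we may apply Theorem~\ref{thm2} with this larger value. On any interval
$[0,T)$ where $\|\om\|_\infty\le2C_3\de$, it gives $\frac12\le\rho\le2$, and
hence $\|\om\|_\infty\le C_3\de$. By continuity, the latter bound holds on
the whole interval of existence. By Theorem~\ref{thm2}, this interval is
$[0,\infty)$ and \eqref{bounds} holds.
\end{proof}

\section{Blowup for plane waves}

Here we prove Theorem~\ref{thm3} by the method of Lax \cite{Lax}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose $T<\infty$ such that \eqref{blow} holds with the integral taken over
$[0,T]$. Suppose that the solution is smooth on $[0,T]$. By uniqueness, it
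depends only on $(t,x_1)$, and $u=u_1e_1$.

We use the acoustic units of \eqref{sys}, so that time ranges over
$[0,T/\ve]$. The operator $\p_m=\rho^{-1}\p_1$ commutes with $D$. Put
$\Gamma(\si)=\rho c$ and $\p_\pm=D\pm\Gamma\p_m$. Then
\[
\p_\pm(u_1\pm\si)=-au_1 .
\]
Gronwall's inequality gives $|u_1|+|\si|=O(\ve)$, with constants depending
on $T$ and $\alpha$. The functions $y_\pm=\p_m(u_1\pm\si)$ satisfy
\[
\p_+y_+=-\tfrac12\Gamma'(y_+-y_-)y_+-\tfrac12a(y_++y_-),\qquad
\p_+\si=-\Gamma y_- .
\]
Let $G(\si)=\int_0^\si\Gamma^{-1/2}$ and $P=\Gamma^{1/2}y_+-\frac12aG$.
Eliminating $y_-$, we obtain
\[
\p_+P=-\frac{\Gamma'}{2\Gamma^{1/2}}\Big(P+\frac a2G\Big)^2-\frac a2P
-\Big(\frac{a^2}4+\frac{a'}2\Big)G .
\]
Let $\zeta$ be the value of $P/\ve$ along the characteristic starting at
$x_1=\pi$, regarded as a function of the original time. Since $\Gamma(0)=1$
and $\Gamma'(0)=(\gamma+1)/2$,
\[
\zeta'=-\Big(\frac{\gamma+1}4+O(\ve)\Big)(\zeta+O(\ve))^2
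-\frac{\mu}{2(1+t)^\la}\,\zeta+O(\ve),\qquad\zeta(0)=-\alpha,
\]
uniformly on $[0,T]$. Without the $O(\ve)$ terms, the solution is
\[
-\alpha\beta(t)^{-1/2}\Big(1-\frac{\gamma+1}4\,\alpha
\int_0^t\beta^{-1/2}\Big)^{-1},
\]
which tends to $-\infty$ at some $T_0<T$. Hence, given any $B>0$, for small
$\ve$ the function $\zeta$ falls below $-B$ before time $T_0$. If $B$ is
large, then $\zeta'\le-\frac14\zeta^2$ from that time on. So $\zeta$ blows
up before $T_0+4/B<T$, which is a contradiction.
\end{proof}

\section{Growth of derivatives in case \boldmath $\la=0$}

In this section we show that the solutions of Theorem~\ref{thm1} need
neither relax to small vorticity nor stay bounded in $C^\infty$. We work in
the original units, with $d=2$, $\la=0$, and $\na^\perp=(-\p_2,\p_1)$. Take
\begin{equation}\label{ex}
\rho_0=1,\quad u_0=\nu U\na^\perp\Delta^{-1}(\sin x_1\sin^3x_2),\quad
f=\nu\mu U\na^\perp\Delta^{-1}(\sin^3x_1\sin x_2).
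\end{equation}
Here $\nu>0$ is a numerical constant so small that
\eqref{data}--\eqref{force} hold. The argument uses a hyperbolic stagnation
point held in place by odd symmetry, a familiar device for incompressible
flow; see, for example, \cite{KS}.

\begin{theorem}\label{thm4}
There are $c_0,C_0>0$, depending only on $\gamma$, with the following
property. If $U\ge C_0\mu$ and $\ve U^2\le\eta_0\mu$, then the global
solution of \eqref{euler}, \eqref{ex} satisfies
\[
\inf_{t\ge0}\|\om(t)\|_{L^1}\ge c_0U,\qquad
\limsup_{t\to\infty}e^{-c_0Ut}\|\om(t)\|_{C^3}=\infty .
\]
\end{theorem}

\begin{proof}
By uniqueness, the solution is symmetric under reflection in both coordinate
axes. Thus $\om$ is odd in each variable, $u$ has mean zero, and the square
$Q=(0,\pi)^2$ is invariant under the flow. By \eqref{pv}, $\om\ge0$ in $Q$.
Integrating
\begin{equation}\label{omeq}
\p_t\om+\dv(\om u)=-\mu\om+\curl f
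\end{equation}
over $Q$ shows that $\int_Q\om$ keeps its initial value, which is a fixed
positive multiple of $U$. This gives the first claim. As $\om\le CU$, it
also gives $\int_Q\om\varphi\ge U/C$, where $\varphi=\sin x_1\sin x_2$.

Write $u=\na^\perp\Psi+\na\phi$. The Dirichlet Green function of $Q$ is at
least $\varphi(x)\varphi(y)/C$. To see this, integrate the eigenfunction
expansion of the heat kernel over large times, using $|\sin nz|\le n\sin z$
on $[0,\pi]$. Therefore $-\Psi\ge U\varphi/C$ in $Q$. By \eqref{bounds},
$\|\na^2\phi\|_{C^{2/3}}\le C\ve U^2\le CU/C_0$, and $\phi$ is even in
$x_2$. For large $C_0$, there is thus $c_1=c_1(\gamma)>0$ with
\[
u_2(t,0,y)\le-2c_1Uy,\qquad 0\le y\le1 .
\]
Let $(0,\Phi(t,y))$ be the particle path starting at $(0,y)$, and put
$J=\p_y\Phi>0$. Then $0\le\Phi(t,y)\le e^{-2c_1Ut}$ for $0\le y\le1$.

Suppose that $\|\om(t)\|_{C^3}\le Be^{c_1Ut}$ for all $t$. Below, $B$
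denotes various constants independent of $t$. Then
$\|\na u\|_{C^{2/3}}\le Be^{c_1Ut}$. Since $\p_t\log J=\p_2u_2(t,0,\Phi)$,
\[
\Big|\log\frac{J(t,y)}{J(t,1)}\Big|
\le B\int_0^\infty e^{c_1Ut'}e^{-4c_1Ut'/3}\,dt'<\infty,\qquad 0\le y\le1 .
\]
Integration in $y$ gives $\Phi(t,1)\le BJ(t,1)$.

On $x_1=0$ we have $\om=u_1=\p_1\curl f=0$. Differentiating \eqref{omeq}
there yields
\[
(\p_t+u_2\p_2)\p_1\om=(\p_2u_2-2\dv u-\mu)\,\p_1\om,
\]
and so
\[
\p_1\om(t,0,\Phi(t,y))=\nu Ue^{-\mu t}\rho^2J(t,y)\sin^3y .
\]
In particular, $\p_1\om(t,0,\cdot)$ and its first derivative vanish at $0$.
Taylor's formula now gives
\[
e^{-\mu t}\Phi(t,1)\le B\,\p_1\om(t,0,\Phi(t,1))
\le Be^{c_1Ut}\Phi(t,1)^2 .
\]
Thus $e^{-\mu t}\le Be^{-c_1Ut}$ for all $t$. This is impossible once
$c_1C_0>1$, and the second claim follows for any $c_0\le c_1$.
\end{proof}

\end{document}
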